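\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{conjecture}{Conjecture}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\tA}{\tilde{\mathcal A}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\head}[2]{\bigskip\noindent (#1) {\sc #2}.\par\medskip}
\newcommand{\step}[2]{\medskip{\it Step #1}. {\sc #2.}\par\smallskip}
\newcommand{\proofof}[1]{\medskip{\it Proof of }{\bf #1}.\par\smallskip}
\newcommand{\done}{\hfill$\square$\par}

\begin{document}
\title[Half-sided modular subfactors]{A half-sided modular subfactor
does not determine its conformal net}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
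M. Weiner conjectured that a standard half-sided modular inclusion
$(N\subset M,\Omega)$ of factors is determined by the subfactor
$N\subset M$ alone. We disprove this: two lattice nets of equal rank have
isomorphic subfactors exactly when the lattices lie in the same genus,
and the moonshine net shares its subfactor with the Leech lattice net.
We also show that the algebras of the intervals with end points in a
given set determine every split net if and only if the set is infinite.
\end{abstract}
\maketitle

\section{Introduction}

H.-J. Borchers (\cite{Bo}) found that a unitary group with positive
generator, which fixes the vacuum and moves a von Neumann algebra into
itself for positive times, is rescaled by the modular group.
H.-W. Wiesbrock (\cite{Wie}) formulated the converse: if $N\subset M$ have
a common cyclic and separating vector $\Omega$ and
$\Delta_M^{it}N\Delta_M^{-it}\subset N$ for $t\le0$, then the two modular
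groups generate a representation of the translations and dilations.
H. Araki and L. Zsid\'o (\cite{A-Z}) gave a complete proof. Such a
half-sided modular inclusion is called \emph{standard} if $\Omega$ is
cyclic also for $N'\cap M$. By D. Guido, R. Longo and Wiesbrock
(\cite{G-L-W}), the standard half-sided modular inclusions of factors
correspond bijectively to the strongly additive M\"obius covariant nets
$\A$, through $M=\A(0,\infty)$ and $N=\A(1,\infty)$.

A chiral conformal field theory is thus encoded in one subfactor and one
vector. Longo proposed to obtain new theories by keeping the subfactor
and perturbing the vector (see \cite{We}, Section 1.3). M. Weiner
(\cite{We}) showed that the simplest perturbations give nothing new. He
proved that the subfactor determines the family $\A(j,k)$,
$0\le j<k\le n$, for each $n$, and that a split net is determined by the
whole family $\A(j,k)$, $j,k\in\mathbb N$. This led him to the following
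statement, in which all vectors are normalized.

\begin{conjecture}[\cite{We}, Conjecture 1.1]
Let $(N\subset M,\Omega)$ and $(\tilde N\subset\tilde M,\tilde\Omega)$ be
standard half-sided modular inclusions of factors. If some unitary
carries $M$ onto $\tilde M$ and $N$ onto $\tilde N$, then there is such a
unitary which also maps $\Omega$ to $\tilde\Omega$.
\end{conjecture}

We show that the conjecture is false, already for holomorphic nets. If
two nets arise from each other by an orbifold construction with a finite
abelian group, in the sense of Definition \ref{dual}, then the algebras of
a finite partition of the circle cannot tell them apart. For lattice nets
of a given rank we find the exact content of the subfactor: it is the
genus of the lattice. In the opposite direction we extend Weiner's
uniqueness theorem from the integers to every infinite set of end points,
and to unitaries which respect the intervals only up to a bounded error.

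Our uniqueness theorems use a principle contained in the structure theorem of
\cite{A-Z}: an operator which is Hermitian both for $M$ and for $M'$
commutes with the modular group. A similar condition appears in the
counterexamples. For a unitary $u\in M$ the operator $uJuJ$ is Hermitian on both
sides as soon as it fixes $\Omega$. In a net this forces $u$ to be a
scalar, but there are unitaries of any prescribed charge for which it
almost fixes $\Omega$. M\"obius transformations move such pairs into disjoint
intervals accumulating at a point, with summable errors. This produces a
spin chain inside each of the two nets, and removing the chains leaves
the same remainder. On the other hand, Hermiticity is a linear condition,
so the principle extends to sequences which satisfy it asymptotically.
This gives the uniqueness theorems.

The two chains are related by the Kramers--Wannier duality of order and
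disorder variables (\cite{K-C}). Splitting off a hyperfinite factor by
means of almost central matrix algebras is a method of D. McDuff and
A. Connes (\cite{McD}, \cite{Co}), and our pairs of lattices generalize
M. Kneser's neighbours (\cite{Kn}). The algebras of a conformal net on a
discrete family of intervals have recently been studied also by C. Jones,
N. Sopenko and R. Thorngren (\cite{J-S-T}), who prove that holomorphic nets
yield invertible quasi-local algebras.

\section{Main Results}

\head{a}{Notations and facts about nets}

An \emph{interval} is a non-empty, non-dense open arc $I$ of
$S^1=\mathbb R\cup\{\infty\}$. The interior of its complement is $I'$, and
$O\Subset I$ means $\overline O\subset I$. A \emph{net} $\A$ is an
irreducible, local, M\"obius covariant net of von Neumann algebras with
positive energy, on a separable Hilbert space $H$ of dimension $>1$. We
write $U$ for the representation of the M\"obius group, $L_0$ for the
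generator of rotations, $\Omega$ for the vacuum and $\omega$ for its
state. The objects of a second net carry a tilde. The following facts are
standard (see \cite{G-L}, \cite{G-L-W}).
\begin{itemize}
\item[(N1)] $\A(I)$ is a factor of type III$_1$ with commutant $\A(I')$.
The vector $\Omega$ is cyclic and separating for it, and the centralizer
of $\omega$ in it is trivial.
\item[(N2)] The modular group of $(\A(I),\Omega)$ is the image under $U$
of the dilation group of $I$. The dilation groups of the intervals with
end points in a fixed set of three points generate the M\"obius group.
\item[(N3)] $\A(I)$ is generated by the $\A(O)$ with $O\Subset I$, and
$\bigcap_a\A(a,\infty)=\bigcap_a\A(-\infty,a)=\mathbb C$.
\end{itemize}
An inclusion of von Neumann algebras is \emph{split} if it has an
intermediate type I factor. The net is \emph{split} if
$\A(O)\subset\A(I)$ is split whenever $O\Subset I$. It is \emph{strongly
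additive} if $\A(I)$ is generated by the algebras of the two intervals
obtained by removing a point from $I$.

We call $\A(1,\infty)\subset\A(0,\infty)$ the \emph{subfactor of} $\A$. Two
nets \emph{agree on} a set $\Sigma\subset S^1$ if there is a unitary
$W:H\to\tilde H$ such that $W\A(I)W^*=\tA(I)$ for every interval with both
end points in $\Sigma$. Nothing is required of $W\Omega$. The nets are
\emph{isomorphic} if this holds with $\Sigma=S^1$ and
$W\Omega=\tilde\Omega$.

We also use the standard form of a von Neumann algebra $M$ with a cyclic
and separating unit vector $\Omega$ and modular conjugation $J$
(\cite{Haa}). Every normal state $\varphi$ has a unique representing vector
$\xi_\varphi$ in the natural cone, and
\begin{equation}\label{cone}
\|\xi_\varphi-\Omega\|^2\le\|\varphi-\omega\|,\qquad
uJuJ\,\xi_\varphi=\xi_{\varphi\circ\Ad u^*}\quad(u\in M\text{ unitary}).
\end{equation}
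Every isomorphism between two such algebras is implemented by a unitary
mapping one natural cone onto the other.

\head{b}{The Duality Theorem}

Let $G$ be a finite abelian group. A \emph{$G$-grading} of a net $\A$ is an
orthogonal decomposition $H=\bigoplus_{a\in G}H_a$, with $\Omega\in H_0$ and
all $H_a\ne\{0\}$, such that the unitaries $V(\gamma)=\bigoplus_a\gamma(a)$,
$\gamma\in\hat G$, normalize every $\A(I)$. By (N2) they commute with $U$.
An operator $x$ has \emph{degree} $a$ if $xH_{a'}\subset H_{a+a'}$ for all
$a'$, and it is \emph{neutral} if it has degree $0$. The neutral elements
of the algebras $\A(I)$, restricted to $H_0$, form the \emph{neutral net}.

\begin{definition}\label{dual}
A $G$-graded net $\A$ and a $\tilde G$-graded net $\tA$ form a dual pair if
their neutral nets can be identified with one net $\B$ on $H_0$ so that
the following holds for some non-degenerate bicharacter
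$\langle\cdot,\cdot\rangle:G\times\tilde G\to\mathbb T$. Whenever
$O_1,\dots,O_4$ are intervals with disjoint closures in positive cyclic
order, $\psi_i\in\A(O_i)$, $i=1,3$, are unitaries of degree $a$, and
$\chi_i\in\tA(O_i)$, $i=2,4$, are unitaries of degree $b$, we have on $H_0$
\begin{equation}\label{exchange}
(\psi_1^*\psi_3)(\chi_2^*\chi_4)=
\langle a,b\rangle\,(\chi_2^*\chi_4)(\psi_1^*\psi_3).
\end{equation}
\end{definition}

The definition is symmetric in the two nets, and it implies
$|G|=|\tilde G|$.

Since $\Omega$ is separating, restriction to $H_0$ identifies the neutral
part of $\A(I)$, and that of $\tA(I)$, with $\B(I)$. We therefore adopt the
following convention. A neutral operator \emph{with a specified interval
of localization} acts on both $H$ and $\tilde H$. Enlarging the interval
does not change these actions. An identity between neutral operators
localized in one interval holds on $H$, $H_0$ and $\tilde H$ as soon as it
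holds on one of them.

\begin{theorem}\label{duality}
{\rm (Duality Theorem)}
Let $\A,\tA$ be a dual pair and let $I_1,\dots,I_k$, $k\ge3$, be the
components of the complement of a finite subset of $S^1$. Then there is a
unitary $W:H\to\tilde H$ such that
\[
W\A(I_j)W^*=\tA(I_j),\qquad j=1,\dots,k.
\]
In particular the two subfactors are isomorphic. If both nets are strongly
additive, they agree on every finite set.
\end{theorem}

\noindent{\bf Plan of the proof.} The proof occupies Section 4.

(i) Near each end point we place charged unitaries of $\A$ and of $\tA$
alternately, in pairs lying on opposite sides of the point.

(ii) In either net, each charged system and the neutral operators linking
its two neighbours generate a full matrix algebra.

(iii) These matrix algebras split off as an infinite tensor product which
depends only on $k$ and $|G|$.

(iv) In both nets the remaining tensor factor is the compression of $\B$
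by one and the same projection.

\head{c}{Lattice nets and the moonshine net}

For a positive definite even lattice $L$, let $\A_L$ be the net of
C. Dong and F. Xu (\cite{D-X}, Section 3). It is diffeomorphism covariant
and completely rational, in particular split and strongly additive. Two
such lattices lie in the same \emph{genus} if their completions
$L_p=L\otimes\mathbb Z_p$ are isometric for every prime $p$.

\begin{theorem}\label{genus}
{\rm (Genus Theorem)}
For positive definite even lattices $L,\tilde L$ of the same rank, the
following are equivalent:
\begin{itemize}
\item[(1)] the subfactors of $\A_L$ and $\A_{\tilde L}$ are isomorphic;
\item[(2)] $\A_L$ and $\A_{\tilde L}$ agree on every finite set;
\item[(3)] $L$ and $\tilde L$ lie in the same genus.
\end{itemize}
\end{theorem}

\begin{corollary}\label{counter}
Weiner's conjecture is false. In each of the following families the nets
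are strongly additive and agree on every finite set, while their standard
half-sided modular inclusions are pairwise inequivalent:
\begin{itemize}
\item[(1)] the $m+1$ holomorphic nets $\A_L$ with
$L=\Lambda^{i}\oplus E_8^{3(m-i)}$, $0\le i\le m$, where $m\ge1$ is fixed
and $\Lambda$ is the Leech lattice;
\item[(2)] the moonshine net $\A^\natural$ of \cite{K-L} and the Leech
lattice net $\A^\Lambda$ from which it is constructed there;
\item[(3)] the infinitely many nets
$(\A^\Lambda)^{\otimes m}\otimes(\A^\natural)^{\otimes\infty}$, $m\ge0$.
\end{itemize}
\end{corollary}

\noindent{\bf Remark.} By (2), one passes from the Leech lattice theory to
the theory with Monster symmetry by changing the vector and nothing else.
We do not decide whether all holomorphic nets of a given central charge
have the same subfactor.

\head{d}{Charged systems and the Splitting Lemma}

A \emph{charged system} of a $G$-graded net $\A$ in an interval $O$ is a
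unitary representation $\psi:G\to\A(O)$ such that $\psi(a)$ has degree $a$.
Inside a given interval, $<$ denotes the order induced by the orientation.

\begin{lemma}\label{mirror}
Let $\A$ be $G$-graded. Every interval carries a charged system. Moreover,
for every point $p$, interval $I\ni p$ and $\varepsilon>0$ there are
intervals $O^-<p<O^+$ with closures in $I\setminus\{p\}$ and charged systems
$\psi^\pm$ in $O^\pm$ such that
\begin{equation}\label{almost}
\|\psi^-(a)^*\psi^+(a)\,\Omega-\Omega\|<\varepsilon,\qquad a\in G.
\end{equation}
\end{lemma}

\begin{lemma}\label{string}
Let $\A,\tA$ be a dual pair and let $O_1<O_2<O_3$ be subintervals of an
interval $K$ with disjoint closures. Let $\chi_i\in\tA(O_i)$, $i=1,3$, be
unitaries of degree $b$, and regard $t=\chi_1^*\chi_3$ as localized in $K$.
Then $\psi t=\langle a,b\rangle\,t\psi$ on $H$ for every unitary
$\psi\in\A(O_2)$ of degree $a$. The same holds with the two nets
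interchanged.
\end{lemma}

Fix $k\ge3$. A \emph{family} $X=(H;M_j)$ consists of mutually commuting von
Neumann algebras $M_j$, $j\in\mathbb Z/k$, on a Hilbert space $H$. Unitary
equivalence $\cong$ and tensor products of families are defined index by
index. For a projection $e$ on $H$ we put $X_e=(eH;eM_je)$. In general this
is only a collection of linear spaces of operators.

For $d\ge1$ let $\eta=d^{-1/2}\sum_i\delta_i\otimes\delta_i\in
\mathbb C^d\otimes\mathbb C^d$, and form the infinite tensor product
\[
H_T=\bigotimes_{j\in\mathbb Z/k,\ m\ge1}(\mathbb C^d\otimes\mathbb C^d,\eta).
\]
Let $R_j$ be the factor generated by the matrix algebras of the second
legs at the places $(j,m)$ and of the first legs at the places $(j+1,m)$,
$m\ge1$. We put $T_d=(H_T;R_j)$.

\begin{lemma}\label{splitting}
{\rm (Splitting Lemma)}
Let $X=(H;M_j)$ be a family. For $j\in\mathbb Z/k$ and $m\ge1$ let
$F^-_{j,m}\subset M_{j-1}$ and $F^+_{j,m}\subset M_j$ be unital copies of
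$M_d(\mathbb C)$, all commuting with each other. Let $e_{j,m}$ be a minimal
projection of $F^-_{j,m}\vee F^+_{j,m}$ whose state restricts to the
normalized trace on both $F^\pm_{j,m}$. Assume that
\begin{equation}\label{tail}
\prod_j\prod_{m\ge l}e_{j,m}\nearrow1\qquad(l\to\infty),
\end{equation}
and put $e=\prod_{j,m}e_{j,m}$. Then $X_e$ is a family and
$X\cong X_e\otimes T_d$.
\end{lemma}

\head{e}{Asymptotically Hermitian sequences and uniqueness theorems}

Let $M\subset B(H)$ and $\tilde M\subset B(\tilde H)$ have cyclic and
separating vectors $\Omega,\tilde\Omega$, and let $H^S$ be the closure of
$\{x\Omega\,;\,x=x^*\in M\}$. The corresponding subspace for $M'$ is $JH^S$.
In \cite{A-Z}, Definition 2.10, a bounded operator $T:H\to\tilde H$ is called
\emph{Hermitian} if $TH^S\subset\tilde H^S$. We call a bounded sequence
$(T_n)$ \emph{asymptotically Hermitian} if
$\operatorname{dist}(T_n\xi,\tilde H^S)\to0$ for every $\xi\in H^S$.

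\begin{proposition}\label{asymptotic}
If $(T_n)$ and $(\tilde JT_nJ)$ are both asymptotically Hermitian, then
$\tilde\Delta^{it}T_n-T_n\Delta^{it}\to0$ strongly for every $t\in\mathbb R$.
\end{proposition}

For a constant sequence this is \cite{A-Z}, Theorem 2.13, applied to a
constant function on the strip.

\begin{theorem}\label{stability}
{\rm (Stability Theorem)}
Suppose that each of the nets $\A,\tA$ has at least one split inclusion of
interval algebras. Let $\Sigma$ consist of three points and let
$W_n:H\to\tilde H$ be unitaries with $W_n\Omega\to\tilde\Omega$. Assume that
for every interval $I$ with end points in $\Sigma$ and every $O\Subset I$,
\begin{equation}\label{sandwich}
W_n\A(O)W_n^*\subset\tA(I),\qquad W_n^*\tA(O)W_n\subset\A(I)
\end{equation}
for all large $n$. Then a subsequence of $(W_n)$ converges strongly to an
isomorphism of the nets.
\end{theorem}

\begin{theorem}\label{haag}
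{\rm (Uniqueness Theorem)}
Let $\A$ be a split net and $\tA$ any net. Each of the following conditions
implies that they are isomorphic:
\begin{itemize}
\item[(1)] they agree on some infinite set;
\item[(2)] there are a unitary $W$ and an $r>0$ such that, for all real
$a<b$,
\[
W\A(a,b)W^*\subset\tA(a-r,b+r),\qquad W^*\tA(a,b)W\subset\A(a-r,b+r);
\]
\item[(3)] both are strongly additive, and there are isomorphisms
$\theta_n$ between their subfactors with
$\|\tilde\omega\circ\theta_n-\omega\|\to0$ on $\A(0,\infty)$.
\end{itemize}
\end{theorem}

\noindent{\bf Remark.} For the set $\mathbb N$, (1) is Weiner's theorem.
The scheme of the proof, which corrects $W$ until it nearly preserves the
vacuum and then draws compactness from the split property, is also his.
Together with Corollary \ref{counter} we obtain a sharp statement:
\emph{agreement on $\Sigma$ implies isomorphism for all pairs of split nets
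if and only if $\Sigma$ is infinite.}

\head{f}{Location of the proofs}

We prove
\begin{itemize}
\item[--] Lemmas \ref{mirror}, \ref{string} and \ref{splitting} in Section 3,
\item[--] Theorem \ref{duality} in Section 4,
\item[--] Theorem \ref{genus} and Corollary \ref{counter} in Section 5,
\item[--] Proposition \ref{asymptotic} and Theorems \ref{stability} and
\ref{haag} in Section 6.
\end{itemize}

\section{Charged Systems and the Splitting Lemma}

\proofof{Lemma \ref{mirror}}

By covariance we may take $p=0$. Let $M=\A(0,\infty)$ and
$\alpha_\gamma=\Ad V(\gamma)|_M$. The action $\alpha$ of $\hat G$ is outer.
Indeed, a unitary of $M$ implementing $\alpha_\gamma$ lies in the
centralizer of $\omega$, hence is a scalar. Then $V(\gamma)=1$ by
cyclicity, and $\gamma=1$ because no $H_a$ vanishes.

Let $\lambda$ be the regular representation of $\hat G$. The action
$\alpha\otimes\Ad(\lambda\oplus1)$ on
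$M\otimes B(\ell^2(\hat G)\oplus\mathbb C)$ is outer as well, so its fixed
point algebra is a factor of type III. The projections onto the two
summands are equivalent in that factor. This gives an equivariant
isomorphism
\[
(M,\alpha)\cong\big(M\otimes B(\ell^2(\hat G)),\ \alpha\otimes\Ad\lambda\big).
\]
On the right, $\omega\otimes\operatorname{tr}$ is an invariant faithful
normal state. Its centralizer contains the operators of multiplication by
the functions $\gamma\mapsto\overline{\gamma(a)}$, $a\in G$, which have
degree $a$. So $M$ has an invariant faithful normal state $\varphi$ with a
charged system $\psi$ in its centralizer. By covariance, every interval
carries a charged system.

The algebra $M^\alpha$ is isomorphic to a local algebra of the neutral net,
so it is a factor of type III$_1$ with separable predual. By the theorem
of Connes and St{\o}rmer (\cite{C-S}), any two faithful normal states of
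such a factor are unitarily conjugate up to an arbitrarily small error in
norm. Choose a unitary $u\in M^\alpha$ with
$\|\varphi\circ\Ad u-\omega\|<\varepsilon^2/4$ on $M^\alpha$. Both states are
$\alpha$-invariant, so the estimate holds on $M$. Replacing $\varphi$ by
$\varphi\circ\Ad u$ and $\psi$ by $u^*\psi u$, we get
$\|\xi_\varphi-\Omega\|<\varepsilon/2$ from (\ref{cone}).

Put $\psi^+=\psi$ and $\psi^-(a)=J\psi(a)^*J$. Since $J$ is antilinear and
commutes with the $V(\gamma)$, $\psi^-$ is a charged system in
$(-\infty,0)$. By (\ref{cone}) the unitary
$\psi^-(a)^*\psi^+(a)=\psi(a)J\psi(a)J$ fixes $\xi_\varphi$, and
(\ref{almost}) follows.

It remains to localize. For $0<r<1$ the M\"obius maps
$g_r^\pm(x)=(x\pm r)/(1\pm rx)$ carry the positive and the negative
half-line onto $(r,1/r)$ and $(-1/r,-r)$ respectively. They tend to the
identity as $r\to0$. Hence (\ref{almost}) persists if we conjugate
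$\psi^\pm$ by $U(g_r^\pm)$ with $r$ small. Finally we conjugate both systems
by one dilation which moves $[-1/r,1/r]$ into $I$. As it fixes $\Omega$,
the left side of (\ref{almost}) is unchanged.
\done

\proofof{Lemma \ref{string}}

Choose an interval $O_0\Subset K'$ and a unitary $\psi_0\in\A(O_0)$ of
degree $a$. By (\ref{exchange}),
$(\psi_0^*\psi)\,t=\langle a,b\rangle\,t\,(\psi_0^*\psi)$ on $H_0$. The two
neutral operators are localized in one interval containing $O_0\cup K$, so
the identity holds on $H$. There $\psi_0$ commutes with $t$ by locality and
can be cancelled.
\done

\proofof{Lemma \ref{splitting}}

Every unit vector of $\mathbb C^d\otimes\mathbb C^d$ with tracial marginals
has the form $(1\otimes u)\eta$ with $u$ unitary. So we can identify
$F^-_{j,m}$ and $F^+_{j,m}$ with the matrix algebras of the first and second
leg at $(j,m)$ in such a way that $e_{j,m}$ projects onto $\eta$. Let
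$\mathcal F$ be the $*$-algebra generated by all $F^\pm_{j,m}$, and let
$\eta_\infty\in H_T$ be the reference vector. Then
$exe=(x\eta_\infty\,|\,\eta_\infty)\,e$ for $x\in\mathcal F$. Therefore
\[
eH\otimes H_T\ni\xi\otimes x\eta_\infty\longmapsto x\xi\in H,
\qquad x\in\mathcal F,
\]
defines an isometry which intertwines the actions of $\mathcal F$. Using
matrix units of the algebra generated by the $F^\pm_{j,m}$ with $m<l$, we
can write the projection in (\ref{tail}) as a finite sum $\sum_iv_iev_i^*$
with $v_i\in\mathcal F$. Its range is thus contained in the range of the
isometry, which is therefore onto.

Identify $H$ with $eH\otimes H_T$. Then $1\otimes R_j\subset M_j$, and $M_j$
commutes with $1\otimes R_i$ for $i\ne j$. The space $H_T$ is a tensor
product of $k$ standard representations of the hyperfinite II$_1$ factor,
so the commutation theorem gives $(\bigvee_{i\ne j}R_i)'=R_j$. Hence
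\[
1\otimes R_j\subset M_j\subset B(eH)\,\overline\otimes\,R_j.
\]
Since $R_j$ is a factor, the splitting theorem of Ge and Kadison
(\cite{G-K}) says that such an algebra has the form
$M_j=Q_j\,\overline\otimes\,R_j$ for a von Neumann algebra $Q_j$ on $eH$.
As $e$ projects onto $eH\otimes\eta_\infty$, we have $eM_je=Q_j$.
\done

\section{Proof of Theorem \ref{duality}}

Write $I_j=(p_j,p_{j+1})$, $j\in\mathbb Z/k$, and $d=|G|=|\tilde G|$. We
compare the families $X=(H;\A(I_j))$ and $\tilde X=(\tilde H;\tA(I_j))$ in
five steps.

\step{1}{Choice of the charged systems}

For each $j$ choose an interval $O_j\Subset I_j$ and a charged system
$\chi_j$ of $\tA$ in $O_j$. Let $K_j$ be the arc which starts with
$O_{j-1}$, passes through $p_j$ and ends with $O_j$. Put
\[
O^-_{j,0}=O_{j-1},\quad O^+_{j,0}=O_j,\qquad
\psi^-_{j,0}=\chi_{j-1},\quad\psi^+_{j,0}=\chi_j.
\]
Let $(\A_m,G_m)$ denote $(\A,G)$ for odd $m$ and $(\tA,\tilde G)$ for even
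$m$. Repeated use of Lemma \ref{mirror} gives subintervals of $K_j$ with
disjoint closures,
\[
O^-_{j,0}<O^-_{j,1}<O^-_{j,2}<\dots<p_j<\dots<O^+_{j,2}<O^+_{j,1}<O^+_{j,0},
\]
and charged systems $\psi^\pm_{j,m}$ of $\A_m$ in $O^\pm_{j,m}$, such that the
neutral operators
\[
s_{j,m}(a)=\psi^-_{j,m}(a)^*\psi^+_{j,m}(a),\qquad a\in G_m,\ m\ge0,
\]
satisfy
\begin{equation}\label{small}
\|s_{j,m}(a)\Omega-\Omega\|<2^{-m},\qquad m\ge1.
\end{equation}
We regard $s_{j,m}(a)$ as localized in the smallest subinterval of $K_j$
containing $O^-_{j,m}$ and $O^+_{j,m}$. Thus $s_{j,m}$ is a representation of
$G_m$ on both $H$ and $\tilde H$. Let $P_{j,m}=d^{-1}\sum_as_{j,m}(a)$ be the
projection onto its fixed vectors.

\step{2}{Properties of the operators $s_{j,m}$}

All $s_{j,m}(a)$ commute with each other, on both spaces. There are three
cases.
\begin{itemize}
\item[--] If $m<m'$, then $s_{j,m'}$ is localized between $O^-_{j,m}$ and
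$O^+_{j,m}$. By locality of $\A_m$ it commutes with $\psi^\pm_{j,m}$, hence
with $s_{j,m}$. This is an identity in $\B(K_j)$.
\item[--] If $i\ne j$ and $m\ge1$, then $s_{j,m}$ is localized in an interval
disjoint from $K_i$.
\item[--] The operators $s_{i,0}$ and $s_{j,0}$ commute on $\tilde H$, because
all the $\chi_l$ do. They commute on $H$ too: as $k\ge3$, the intervals
$K_i$ and $K_j$ are either disjoint or contained in one interval.
\end{itemize}

The projections $\prod_{m\ge l}P_{j,m}$ belong to $\B(K_j)$ and increase
with $l$. By (\ref{small}) their supremum fixes the separating vector
$\Omega$. Consequently, on both spaces,
\begin{equation}\label{limit}
\prod_{m\ge l}P_{j,m}\nearrow1\quad(l\to\infty),\qquad
\max_{a\in G_m}\|s_{j,m}(a)\xi-\xi\|\to0\quad(m\to\infty)
\end{equation}
for every vector $\xi$.

Denote the product of all $P_{j,m}$, $m\ge0$, by $\Pi$ on $H$ and by
$\tilde\Pi$ on $\tilde H$. Both restrict to the same projection $\Pi_0$ on
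$H_0$. We put
\[
Y=\big(\Pi_0H_0\,;\ \Pi_0\B(I_j)\Pi_0\big)
\]
and shall prove that $X\cong Y\otimes T_d\cong\tilde X$.

\step{3}{The matrix algebras}

For $m\ge1$ and $b\in G_{m+1}$ put
\[
t^\pm_{j,m}(b)=\psi^\pm_{j,m-1}(b)^*\,\psi^\pm_{j,m+1}(b).
\]
These are neutral representations of $G_{m+1}$. We localize them in the
smallest subinterval $K^\pm_{j,m}$ of $K_j$ containing $O^\pm_{j,m-1}$ and
$O^\pm_{j,m+1}$. Note that $K^-_{j,m}\subset I_{j-1}$ and
$K^+_{j,m}\subset I_j$. A computation in $\A_{m+1}(K_j)$ gives
\begin{equation}\label{telescope}
t^-_{j,m}(b)^*\,t^+_{j,m}(b)=s_{j,m+1}(b)\,s_{j,m-1}(b)^*.
\end{equation}

Let $F^\pm_{j,m}\subset\A_m(K^\pm_{j,m})$ be generated by
$\psi^\pm_{j,m}(G_m)$ and $t^\pm_{j,m}(G_{m+1})$. By Lemma \ref{string} these
two representations obey the Weyl relations for a non-degenerate
bicharacter. Hence $F^\pm_{j,m}\cong M_d(\mathbb C)$, and
$\psi^\pm_{j,m}(a)t^\pm_{j,m}(b)$ has trace zero unless $a=0$ and $b=0$.

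Any two of these algebras with $m$ of the same parity commute. Indeed, two
of the intervals $K^\pm_{j,m}$ are either disjoint or meet in one of their
end pieces $O^\pm_{j,m-1}$, $O^\pm_{j,m+1}$. In the second case the charged
system of each algebra is localized outside the interval of the other. The
two representations $t$ are products of commuting unitaries of $\A_{m+1}$,
all localized in one interval $I_i$, so they commute as well.

By Step 2 and (\ref{telescope}), the unitaries
\begin{equation}\label{stabilizer}
s_{j,m}(a)\,t^-_{j,m}(b)^*t^+_{j,m}(b)
=\big(\psi^-_{j,m}(a)^*t^-_{j,m}(b)^*\big)\big(\psi^+_{j,m}(a)\,t^+_{j,m}(b)\big)
\end{equation}
form a representation of $G_m\times G_{m+1}$ in $F^-_{j,m}\vee F^+_{j,m}$.
Let $e_{j,m}$ be their average, which is a projection. For $(a,b)\ne(0,0)$
both factors on the right of (\ref{stabilizer}) have trace zero. So both
normalized partial traces of $e_{j,m}$ equal $d^{-2}$. This means that
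$e_{j,m}$ is minimal and that its state is tracial on $F^-_{j,m}$ and on
$F^+_{j,m}$. Further,
\[
e_{j,m}\ge P_{j,m-1}P_{j,m}P_{j,m+1}.
\]
By (\ref{limit}), condition (\ref{tail}) holds for the odd $m$ on $H$ and
for the even $m\ge2$ on $\tilde H$.

A vector $\xi$ is fixed by $e_{j,m}$ if and only if it is fixed by $s_{j,m}$
and $s_{j,m-1}(b)\xi=s_{j,m+1}(b)\xi$ for all $b$. If the latter equality
holds for $m,m+2,m+4,\dots$, then the common value is $\xi$, by
(\ref{limit}). Therefore
\begin{equation}\label{products}
\prod_j\prod_{m\text{ odd}}e_{j,m}=\Pi,\qquad
\prod_j\prod_{m\ge2\text{ even}}e_{j,m}=\prod_j\prod_{m\ge1}P_{j,m}=:\Pi',
\end{equation}
the first on $H$ and the second on $\tilde H$.

\step{4}{Splitting the first net}

Lemma \ref{splitting} and (\ref{products}) give $X\cong X_\Pi\otimes T_d$. We
show that $X_\Pi=Y$.

For $b\in\tilde G$ consider $\Gamma(b)=\prod_js_{j,0}(b)$ on $H$. Its
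restriction to $H_0$ can be computed in $\tilde H$, where
$\prod_j\chi_{j-1}(b)^*\chi_j(b)=1$. The unitary $\psi=\psi^+_{1,1}(a)$
commutes with $s_{j,0}(b)$ for $j\ne1$ by locality. Applying Lemma
\ref{string} to $s_{1,0}(b)$, we get
$\psi\,\Gamma(b)=\langle a,b\rangle\,\Gamma(b)\psi$. So $\Gamma(b)$ acts on
$H_a=\psi H_0$ as the scalar $\langle a,b\rangle^{-1}$.

Every $\Gamma(b)$ is the identity on $\Pi H$, and the bicharacter is
non-degenerate. Hence $\Pi H\subset H_0$, that is $\Pi H=\Pi_0H_0$.
Compression by $\Pi$ then annihilates all components of non-zero degree of
an element of $\A(I_j)$. Thus $X_\Pi=Y$.

\step{5}{Splitting the second net}

Put $q_j=d^{-1}\sum_b\chi_j(b)\in\tA(I_j)$ and $q=\prod_jq_j$. Since
$\chi_j(b)$ maps $H_0$ onto $\tilde H_b$, the map
\begin{equation}\label{lift}
H_0\ni\xi\longmapsto\sqrt d\,q_j\xi\in q_j\tilde H
\end{equation}
is unitary. In particular $q_j\ne0$. As $\tA(I_j)$ is a factor of type III,
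it contains an isometry $v_j$ with range projection $q_j$. The product
$\prod_jv_j$ implements an equivalence $\tilde X\cong\tilde X_q$.

For even $m\ge2$ the intervals $K^\pm_{j,m}$ are disjoint from all $O_i$, so
$F^\pm_{j,m}$ commutes with $q$. We apply Lemma \ref{splitting} to
$\tilde X_q$, the algebras $qF^\pm_{j,m}$ and the projections $qe_{j,m}$. By
(\ref{products}) this yields
\[
\tilde X\cong\tilde X_{q\Pi'}\otimes T_d.
\]

On the range of $\tilde\Pi$ we have $\chi_{j-1}(b)=\chi_j(b)$ for all $j$
and $b$. Conversely, a vector fixed by all $\chi_j$ is fixed by all
$s_{j,0}$. Since $q_j$ commutes with every $P_{i,m}$, it follows that
$q\Pi'=q_j\tilde\Pi$ for each $j$. Hence (\ref{lift}) restricts to a unitary
\[
u:\Pi_0H_0\longrightarrow q\Pi'\tilde H,\qquad u\xi=\sqrt d\,q_j\xi,
\]
which does not depend on $j$.

Let $x\in\tA(I_j)$ and let $y\in\B(I_j)$ be the neutral component of
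$d\,q_jxq_j$. Then $u^*xu=\Pi_0y\Pi_0$. Conversely let $y\in\B(I_j)$, and
compute $u$ with an index $i\ne j$. The projection $q_i$ commutes with $y$,
and the neutral component of $d\,q_i$ is $1$. So $u^*yu=\Pi_0y\Pi_0$. We
conclude that $u^*\tA(I_j)u=\Pi_0\B(I_j)\Pi_0$ for all $j$, that is
$\tilde X_{q\Pi'}\cong Y$.

Steps 4 and 5 give $X\cong\tilde X$. For the three points $0,1,\infty$ this
is an isomorphism of the subfactors, because $\A(0,\infty)=\A(-\infty,0)'$.
In a strongly additive net the algebra of any interval with end points
among the $p_j$ is generated by the $\A(I_j)$ it contains, and this gives
the last assertion.
\done

\section{Lattice Nets and the Moonshine Net}

We recall what we need from \cite{D-X}, Section 3. The Hilbert space of
$\A_L$ is a sum $\bigoplus_{\alpha\in L}S_\alpha$ of Fock spaces. It carries a
projective representation $f\mapsto w(f)$ of the smooth loops $e^{2\pi if}$
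in the torus $\mathbb RL/L$, and $\A_L(I)$ is generated by the loops
supported in $I$. A loop with winding number $\lambda\in L$ maps $S_\alpha$
onto $S_{\alpha+\lambda}$. For loops with winding number zero,
\begin{equation}\label{weyl}
w(f)\,w(g)=e^{2\pi i\int(f',g)}\,w(g)\,w(f).
\end{equation}
The construction uses a $2$-cocycle on $L$ with commutator
$(-1)^{(\alpha,\beta)}$. Any two such cocycles are cohomologous, and the
resulting nets are identified by a unitary which is a scalar on each
$S_\alpha$. The irreducible sectors of $\A_L$ are automorphisms and form the
group $L^*/L$. The sector $\lambda+L$ has conformal spin
$e^{\pi i(\lambda,\lambda)}$.

\proofof{Theorem \ref{genus}}

{\it Proof of }(3)$\,\Rightarrow\,$(2).
By the Hasse--Minkowski theorem we may take $L$ and $\tilde L$ in one
rational quadratic space $V$. For each prime $p$ some element of $SO(V_p)$
maps $\tilde L_p$ onto $L_p$, because $O(L_p)$ contains a reflection. By
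weak approximation (\cite{OM}, 101:7), $SO(V)$ is dense in any finite
product of the groups $SO(V_p)$. After a rotation of $\tilde L$ we may
therefore assume that $\tilde L_p=L_p$ for all $p$ dividing
$\det L=\det\tilde L$. Put
\[
Q=L\cap\tilde L,\qquad G=L/Q,\qquad\tilde G=\tilde L/Q,\qquad
\langle\lambda+Q,\mu+Q\rangle=e^{-2\pi i(\lambda,\mu)}.
\]
This bicharacter is well defined, and it is non-degenerate. For let
$\lambda\in L$ have integer products with $\tilde L$. If $p$ does not divide
$\det L$, then $\tilde L_p$ is self-dual and contains $\lambda$. For the
other primes $\lambda\in L_p=\tilde L_p$. Hence $\lambda\in\tilde L$, and so
$\lambda\in Q$. The same argument applies with $L$ and $\tilde L$
interchanged.

Grade $\A_L$ by $H_a=\bigoplus_{\alpha\in a}S_\alpha$, $a\in G$. Averaging over
$\hat G$ shows that the neutral part of $\A_L(I)$ is generated by the loops
with winding number in $Q$. So the neutral net is $\A_Q$. The same holds for
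$\A_{\tilde L}$, and the identification of the two neutral nets respects the
operators $w(f)$ with winding number zero.

It suffices to check (\ref{exchange}) for one choice of the four unitaries
with given intervals and degrees. Indeed, another choice multiplies
$\psi_1^*\psi_3$ by unitaries from $\B(O_1)$ and $\B(O_3)$, and
$\chi_2^*\chi_4$ by unitaries from $\B(O_2)$ and $\B(O_4)$. By locality of the
two nets this does not affect the commutator. Cut the circle between $O_4$
and $O_1$, and let $h_i$ be a smooth function which is $0$ before $O_i$ and
$1$ after it, with derivative supported in $O_i$. For $\lambda\in L$ and
$\mu\in\tilde L$ take $\psi_i=w(\lambda h_i)$ and $\chi_i=w(\mu h_i)$. Up to
phases, $\psi_1^*\psi_3=w(\lambda(h_3-h_1))$ and
$\chi_2^*\chi_4=w(\mu(h_4-h_2))$. Since $\int(h_3-h_1)'(h_4-h_2)=-1$,
relation (\ref{weyl}) gives (\ref{exchange}).

Thus $\A_L,\A_{\tilde L}$ form a dual pair, and Theorem \ref{duality} gives
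(2).

\medskip
{\it Proof of }(2)$\,\Rightarrow\,$(1). Take the set $\{0,1,\infty\}$.

\medskip
{\it Proof of }(1)$\,\Rightarrow\,$(3).
We make precise Weiner's remark that the subfactor contains the
representation theory of the net. Write $\A=\A_L$, $\tA=\A_{\tilde L}$ and
$D=L^*/L$. By Statement I in \cite{We}, Section 1.3, two strongly additive
nets with isomorphic subfactors agree on $\{0,1,\dots,n\}$ for every $n$. Let
$W$ be a corresponding unitary for $n=5$, and put $I_1=(0,1)$, $I_2=(2,3)$,
$I_3=(4,5)$.

Call a unitary $u\in\A(0,3)$ a \emph{transporter of class} $a\in D$ if
$\Ad u\circ\rho_2=\rho_1$ for automorphisms $\rho_1,\rho_2$ in the sector $a$,
localized in $I_1$ and $I_2$. Such a $u$ lies in
$\hat P=\A(0,3)\cap\A(1,2)'$ and normalizes $\A(I_1)$ and $\A(I_2)$.

These properties characterize the transporters. By \cite{K-L-M}, $\hat P$ is
generated by $P=\A(I_1)\vee\A(I_2)\cong\A(I_1)\,\overline\otimes\,\A(I_2)$ and
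one transporter $u_a$ of each class. It is thus a twisted crossed product of
$P$ by an outer action of $D$. A unitary of $\hat P$ normalizing $P$ therefore
has the form $xu_a$ with $x\in P$ and a unique $a$. If it normalizes both
tensor factors, then so does $x$. A tensor product of two automorphisms of
factors is inner only if both are inner, so $x=x_1x_2$ with unitaries
$x_i\in\A(I_i)$. Then $xu_a$ is again a transporter of class $a$.

Hence the transporters form a group whose quotient by the products $x_1x_2$
is $D$, and $\Ad W$ induces an isomorphism $D\to\tilde D$.

The same characterization applies to transporters $v\in\A(2,5)$ from $I_2$ to
$I_3$. By strong additivity, $u$ and $v$ start from the same automorphism
$\rho_2$ exactly when $\Ad u=\Ad v$ on $\A(I_2)$. This condition is preserved
by $\Ad W$. Assume it, and put $\rho_3=\Ad v\circ\rho_2$. Then
$u\rho_2(v)=\rho_1(v)u=vu$ and $v\rho_2(u)=\rho_3(u)v=uv$. So the statistics
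operator of $\rho_2$ (\cite{F-R-S}) is
\[
\big(u\rho_2(v)\big)^*\,v\rho_2(u)=u^*v^*uv,
\]
or its inverse, according to a convention which is the same for both nets.
By the spin and statistics theorem (\cite{G-L}), the statistics operator of
an automorphism is its conformal spin. Therefore the isomorphism
$D\to\tilde D$ preserves the discriminant form
$\lambda\mapsto e^{\pi i(\lambda,\lambda)}$. The genus of an even lattice is
determined by its signature and discriminant form (\cite{Ni}, Corollary
1.9.4), and (3) follows.
\done

\proofof{Corollary \ref{counter}}

For a strongly additive net, $N'\cap M=\A(0,1)$. So by (N2) an equivalence of
two triples $(N\subset M,\Omega)$ intertwines the representations of the
M\"obius group. It therefore preserves $n_1=\dim\ker(L_0-1)$.

(1) The even unimodular positive definite lattices of rank $24m$ form one
genus, so Theorem \ref{genus} applies. For a lattice net, $n_1$ is the rank
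plus the number of vectors of square length $2$. Here $n_1=24m+720(m-i)$.

(2) We use the construction in \cite{K-L}, Section 3. The holomorphic net
$\A^\Lambda$ has an automorphism of order two whose fixed point net $\B$ is
completely rational and has exactly four sectors, all automorphisms. The nets
$\A^\Lambda$ and $\A^\natural$ are the simple current extensions of $\B$ by two
different sectors $\rho,\sigma$ of order two and spin $1$. In particular both
are $\mathbb Z/2$-graded with neutral net $\B$. Their vacuum characters give
$n_1=24$ and $n_1=0$.

Let $\psi_i,\chi_i$ be unitaries of degree $1$ as in Definition \ref{dual},
and cut the circle between $O_4$ and $O_1$. On $\B$ the maps
$\rho_i=\Ad\psi_i^*$ and $\sigma_i=\Ad\chi_i^*$ are automorphisms localized in
$O_i$, belonging to the sectors $\rho$ and $\sigma$. The unitary
$s=\psi_1^*\psi_3$ intertwines $\rho_3$ with $\rho_1$. For $t=\chi_2^*\chi_4$ we
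have $tst^*=\sigma_2\sigma_4^{-1}(s)=\sigma_2(s)$. As $O_2$ lies between $O_1$
and $O_3$, the scalar $\sigma_2(s)s^*$ is the monodromy of $\rho$ and $\sigma$
(\cite{F-R-S}), which is $\pm1$.

Now $\rho$ has trivial monodromy with itself, and $\rho,\sigma$ generate all
sectors. In a completely rational net only the vacuum sector has trivial
monodromy with every sector (\cite{K-L-M}, Corollary 37). So the value is
$-1$. If one of the two degrees is $0$, the operators in (\ref{exchange})
commute by locality. Hence the nets form a dual pair, and Theorem
\ref{duality} applies.

(3) The infinite tensor product with respect to the vacuum vectors is a
strongly additive net. By (2), the $m$-th net of the family agrees on every
finite set with
$(\A^\natural)^{\otimes m}\otimes(\A^\natural)^{\otimes\infty}\cong
(\A^\natural)^{\otimes\infty}$. It has $n_1=24m$.
\done

\section{Asymptotically Hermitian Sequences and the Uniqueness Theorem}

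\proofof{Proposition \ref{asymptotic}}

Let $p$ be the real-linear orthogonal projection onto $H^S$. By \cite{A-Z},
Lemma 2.9, its kernel is $iJH^S$. The two hypotheses thus say that
$(1-\tilde p)T_np\to0$ and $\tilde pT_n(1-p)\to0$ strongly. Hence
$\tilde pT_n-T_np\to0$ strongly.

By Rieffel and Van Daele (\cite{R-VD}), the sum $R=p-ipi$ of the projections
onto $H^S$ and $iH^S$ equals $2(1+\Delta)^{-1}$. Since $T_n$ is complex-linear,
$\tilde RT_n-T_nR\to0$ strongly. Polynomial approximation gives
\begin{equation}\label{calculus}
f(\tilde R)T_n-T_nf(R)\to0\quad\text{strongly}
\end{equation}
for $f\in C[0,2]$. Now let $f$ be bounded and continuous on $(0,2)$, and let
$h\in C_c(0,2)$. Applying (\ref{calculus}) to $h$ and to $fh$, we obtain it
for $f$ on all vectors $h(R)\xi$. These are dense, so (\ref{calculus}) holds
for $f$. It remains to take $f(r)=((2-r)/r)^{it}$.
\done

\proofof{Theorem \ref{stability}}

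Let $Q_l$ be the projection onto $\ker(L_0-l)$, $l\ge0$.

\step{1}{Compactness}

We claim that for every interval $O$ the set
$\{Q_lx\Omega\,;\,x\in\A(O),\ \|x\|\le1\}$ is compact, and likewise for
$\tA$. The first half of the argument is known (cf. \cite{B-D-L}).

It suffices to show that $Q_lx_n\Omega\to0$ for every bounded sequence
$x_n\in\A(O)$ which tends weakly to $0$. By covariance there is a split
inclusion $\A(O)\subset\A(I)$. The functional $x\otimes y\mapsto\omega(xy)$ is
normal on $\A(O)\,\overline\otimes\,\A(I)'$, hence a norm limit of finite sums
of normal product functionals. So $\omega(x_ny)\to0$ uniformly for $y$ in the
unit ball of $\A(I)'$. With the modular objects of $\A(I)$ we get
\[
\|\Delta^{1/4}x_n\Omega\|^2=\omega(x_nJx_nJ)\longrightarrow0.
\]
Thus $E_\delta x_n\Omega\to0$ for every $\delta>0$, where $E_\delta$ is the
spectral projection of $\Delta$ for $[\delta,\infty)$.

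The representation $U$ is a direct sum of multiples of irreducible
representations of positive energy. Only finitely many of the latter have $l$
as an eigenvalue of $L_0$, and in each it is simple. Therefore
$\|Q_l(1-E_\delta)\|\to0$ as $\delta\to0$, and the claim follows.

\step{2}{Asymptotic covariance}

Let $I$ have its end points in $\Sigma$, let $O\Subset I$ and let
$x=x^*\in\A(O)$. Then
\begin{equation}\label{vector}
W_nx\Omega-(W_nxW_n^*)\tilde\Omega\longrightarrow0.
\end{equation}
By (\ref{sandwich}) and (N3), the sequence $(W_n)$ is asymptotically Hermitian
for $\A(I)$ and $\tA(I)$. The same holds for $I'$, that is for the commutants.

The M\"obius transformations $g$ for which $\tilde U(g)W_n-W_nU(g)\to0$
strongly form a group. By Proposition \ref{asymptotic} it contains the
dilations of all these intervals, so by (N2) it is the whole M\"obius group.
Integration over the rotations and dominated convergence give
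\begin{equation}\label{levels}
\tilde Q_lW_n-W_nQ_l\to0\quad\text{strongly},\qquad l\ge0.
\end{equation}

\step{3}{Passage to the limit}

Fix $O\Subset I$ as above and let $x\in\A(O)$. Relation (\ref{vector}) holds
for this $x$ too. With (\ref{levels}) it gives
\[
W_nQ_lx\Omega-\tilde Q_l(W_nxW_n^*)\tilde\Omega\longrightarrow0.
\]
By Step 1 the sequence $W_nQ_lx\Omega$ is relatively compact. The vectors
$Q_lx\Omega$ are total in the separable space $H$, so a subsequence of $(W_n)$
converges strongly. The hypotheses are symmetric, so along a further
subsequence $(W_n^*)$ converges strongly as well.

The limit $W$ is thus unitary. It maps $\Omega$ to $\tilde\Omega$ and
intertwines $U$ with $\tilde U$. From (\ref{sandwich}) and (N3) we get
$W\A(I)W^*=\tA(I)$, and by covariance this extends to all intervals.
\done

\proofof{Theorem \ref{haag}}

In each case $\tA$ has a split inclusion. In case (1) use four points of the
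set, and in case (3) use the agreement on $\{0,1,2,3\}$ quoted from \cite{We}
in Section 5. In case (2) the inclusion $\tA(0,1)\subset\tA(-3r,1+3r)$
contains the image of $\A(-r,1+r)\subset\A(-2r,1+2r)$ as an intermediate
inclusion. So it remains to construct unitaries $W_n$ as in Theorem
\ref{stability}.

In case (3) let $W_n$ be the standard implementation of $\theta_n$ and take
$\Sigma=\{0,1,\infty\}$. Then $W_n\Omega\to\tilde\Omega$ by (\ref{cone}), and
(\ref{sandwich}) follows from strong additivity and (N1).

For the other two cases we need a preparation. Let $W:H\to\tilde H$ be unitary
and $a_n\nearrow\infty$. We claim that there are unitaries
\begin{equation}\label{correct}
u_n\in\A(a_n,\infty)'\quad\text{with}\quad Wu_n\Omega\to\tilde\Omega.
\end{equation}
Let $\varphi$ be the state of the vector $\xi=W^*\tilde\Omega$. The norm of
$\varphi-\omega$ on $\A(a_n,\infty)$ tends to $0$. Otherwise a weak limit point
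of suitable contractions in these algebras would distinguish the two states,
whereas it is a scalar by (N3). Let $\xi_n$ represent $\varphi$ in the natural
cone of $\A(a_n,\infty)$. Then $\xi_n\to\Omega$ by (\ref{cone}), and
$\xi=v_n\xi_n$ for a partial isometry $v_n\in\A(a_n,\infty)'$. Remove from the
initial projection of $v_n$ a non-zero subprojection which nearly annihilates
$\xi_n$. Since the commutant is a factor of type III, the remaining partial
isometry extends to a unitary $u_n$ of it. In this way we can arrange
$\|u_n\xi_n-\xi\|<1/n$, which proves (\ref{correct}).

In case (1) the set contains a strictly monotone convergent sequence. By
covariance we may assume that its limit is $\infty$. We treat
$a_n\nearrow\infty$, the other direction being symmetric. Let $W$ implement the
agreement, let $g_n$ be the M\"obius map sending $0,1,2$ to
$a_n,a_{n+1},a_{n+2}$, and put
\begin{equation}\label{rescale}
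W_n=\tilde U(g_n)^*\,Wu_n\,U(g_n).
\end{equation}
Then $W_n\Omega\to\tilde\Omega$. Since $u_n$ commutes with $\A(a_n,a_{n+2})$, we
have $W_n\A(I)W_n^*=\tA(I)$ for $I=(0,1),(1,2),(0,2)$. By (N1) this holds for
their complements too. So Theorem \ref{stability} applies with
$\Sigma=\{0,1,2\}$.

In case (2) take $a_n=n$ and $g_n(x)=nx$ in (\ref{rescale}). For
$1\le a<b<\infty$ and large $n$,
\[
\tA\Big(a+\frac rn,\,b-\frac rn\Big)\subset W_n\A(a,b)W_n^*\subset
\tA\Big(a-\frac rn,\,b+\frac rn\Big).
\]
This gives (\ref{sandwich}) for the three bounded intervals $I$ with end points
in $\Sigma=\{2,3,4\}$. Now let $O\Subset I'$, so that $I\Subset O'$. The same
inclusions, applied to $I$ and to a slightly larger interval, give
$W_n\A(I)W_n^*\subset\tA(O')$ and $\tA(I)\subset W_n\A(O')W_n^*$ for large $n$.
Taking commutants we obtain (\ref{sandwich}) for $I'$.
\done

\end{document}
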